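\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tr}{\mathrm{TR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ndim}{\dim_{\mathcal{N}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{$K$-Theory of Truncated Polynomials over F-Smooth Rings}
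\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the syntomic cohomology of $S[x]/x^e$ relative to $(x)$, in all weights and degrees, for every F-smooth ring $S$, and so for every regular noetherian ring. This removes the dimension hypothesis from a theorem of Riggenbach. We prove that the spectral sequence to $K$-theory degenerates for smooth algebras of any dimension over a complete mixed characteristic discrete valuation ring with perfect residue field, and for F-smooth algebras over a perfectoid ring. For $S=\ZZ$ we give an explicit presentation of all the finite groups $K_{2i}(\ZZ[x]/x^e,(x))$, and a closed formula for their $2$-primary parts when $e=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hesselholt and Madsen expressed the relative $K$-theory of $S[x]/x^e$ through representation-graded $\tr$. They evaluated it for perfect fields of characteristic $p$ in \cite{HM1}, and for smooth algebras over such fields in \cite{HM2}. Speirs \cite{Sp} and Sulyma \cite{Su1} later gave new proofs for perfect fields.

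Less is known in mixed characteristic. Angeltveit, Gerhardt, and Hesselholt \cite{AGH} showed that $K_{2i+1}(\ZZ[x]/x^e,(x))$ is free of rank $e-1$ and that $K_{2i}(\ZZ[x]/x^e,(x))$ has order $(ei)!(i!)^{e-2}$. They found the structure of the even groups for $e=2$ in low degrees, and Angeltveit and Gerhardt \cite{AG} studied the groups with $\ZZ/p$ coefficients. Riggenbach \cite{Rig} computed the $K$-groups over perfectoid rings and, in terms of prismatic cohomology, over F-smooth rings of $\cN$-dimension at most one. In higher dimension his formula covers the graded pieces of sufficiently large weight \cite[Theorem 6.4]{Rig}. Bouis \cite{Bou2} has refined the results for perfectoid rings and number rings to motivic cohomology. Sulyma \cite{Su2} has computed the relevant $\tr$-groups of smooth algebras over a perfectoid ring in terms of de Rham--Witt forms.

Our first result needs no bound on dimension or weight. Fix a prime $p$ and an integer $e\geq1$. Let $\cO$ be the prismatic structure sheaf, $\cN^{\geq a}$ its Nygaard filtration, $\cI$ the Hodge--Tate ideal, and $\cI^{(k)}=(\varphi^k)^*\cI$. For $m\geq1$ and $r\in\ZZ$ put
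\begin{equation}\label{eq:ab}
n=v_p(m),\qquad a_k=r-\Big\lceil\frac{m}{p^ke}\Big\rceil,\qquad b_k=r-\Big\lfloor\frac{m}{p^ke}\Big\rfloor,
\end{equation}
and define
\[
\cX_m(r)=\frac{\cN^{\geq a_0}\prod_{k=1}^{n}(\cI^{(k-1)})^{a_k}}{\cN^{\geq b_0}\prod_{k=1}^{n}(\cI^{(k-1)})^{b_k}},
\qquad
\cQ_m(r)=\frac{\prod_{k=0}^{n}(\cI^{(k)})^{a_k}}{\prod_{k=0}^{n}(\cI^{(k)})^{b_k}}.
\]

\begin{thm}\label{thm:main}
Let $S$ be an F-smooth ring. For all $r,j\in\ZZ$ there is a natural isomorphism
\[
E^{j,r}:=H^{j+1}\big(\ZZ_p(r)(S[x]/x^e,(x))\big)\;\cong\bigoplus_{(r-j)e/p\,<\,m\,\leq\,(r-j)e}H^j(S,\cX_m(r)).
\]
If $S$ is $p$-torsion free or $p\nmid e$, the same holds with $\cQ_m(r)$ in place of $\cX_m(r)$.
\end{thm}

The second form involves neither the Nygaard filtration nor a Breuil--Kisin twist. The groups $E^{j,r}$ vanish unless $0\leq j<r$. They form the second page of the motivic spectral sequence, in which $E^{j,r}$ contributes to $K_{2r-1-j}(S[x]/x^e,(x);\ZZ_p)$.

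\begin{thm}\label{thm:K}
Let $S$ be an F-smooth ring satisfying one of the following:
\begin{enumerate}
\item $S$ is $p$-completely smooth, of any dimension, over a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field;
\item $S$ is an algebra over a perfectoid ring;
\item $\ndim(S)\leq 2p-2$.
\end{enumerate}
Then the spectral sequence degenerates, so $K_N(S[x]/x^e,(x);\ZZ_p)$ has a finite filtration with graded pieces $E^{j,r}$, $2r-1-j=N$. It is the direct sum of these groups if $\ndim(S)\leq2p-3$, and also in case (2) if $S$ is $p$-torsion free or $p\nmid e$.
\end{thm}

Since $2p-3\geq1$, this covers all rings and degrees in \cite[Theorems 1.1 and 1.2]{Rig}; see Remark~\ref{rem:twist} for a difference in the twists. Case (1) includes all smooth algebras over $\ZZ$ or over a number ring. Case (2) includes valuation rings over a perfectoid valuation ring \cite{Bou1}. For \emph{smooth} algebras over a perfectoid ring the groups can already be obtained from \cite{Su2} and \cite{HM1}.

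\begin{rem}
We do not know whether the spectral sequence degenerates for every F-smooth ring. We also leave the extension problems open outside the cases stated.
\end{rem}

As an application we determine the groups whose orders were found in \cite{AGH}. Write $z=q+q^{-1}$ and $\Lambda=\ZZ_p[[z-2]]$. Let $\psi^l$ be the endomorphism of $\Lambda$ given by $q\mapsto q^l$, and set
\[
[l]=\frac{q^l-q^{-l}}{q-q^{-1}}\in\ZZ[z],\qquad \Phi_k=\frac{[p^{k+1}]}{[p^k]},\qquad g=z^2-4.
\]
Let $\gamma>0$ be a primitive root modulo $p^2$ if $p$ is odd, let $\gamma=3$ if $p=2$, and put $\psi=\psi^\gamma$.

\begin{thm}\label{thm:Z}
For every prime $p$ and all $e,i\geq1$,
\[
K_{2i}(\ZZ[x]/x^e,(x))\otimes\ZZ_p\;\cong\bigoplus_{ie/p\,<\,m\,\leq\, ie}\frac{g\,\mathfrak a_m}{g\,\mathfrak b_m+(\psi-1)\mathfrak a_m}.
\]
Here $\mathfrak a_m=\prod_{k=0}^n\Phi_k^{a_k}\Lambda$ and $\mathfrak b_m=\prod_{k=0}^n\Phi_k^{b_k}\Lambda$, with exponents as in \eqref{eq:ab} for $r=i+1$.
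\end{thm}

Since $\mathfrak a_m/\mathfrak b_m$ is a finite free $\ZZ_p$-module, each summand is the cokernel of the explicit square matrix $(\psi-1)/g$. We diagonalize it in one case.

\begin{thm}\label{thm:dual}
The $2$-primary part of $K_{2i}(\ZZ[x]/x^2,(x))$ is $\bigoplus_{i<m\leq2i}G_m$. Here, for $m=2^vu$ with $u$ odd and $w=i-(u-1)/2$,
\[
G_m=\begin{cases}
\ZZ_2/w & \text{if } v=0,\\
(\ZZ/2)^{v-1}\oplus\ZZ_2/2w & \text{if } v\geq1 \text{ and } i+v2^{v-1}\equiv0\text{ or }-1 \pmod{2^v},\\
(\ZZ/2)^{v-2}\oplus\ZZ_2/4w & \text{otherwise.}
\end{cases}
\]
\end{thm}

For $i=1,2,3$ this gives $\ZZ/2$, $\ZZ/8$ and $(\ZZ/2)^2\oplus\ZZ/4$, in agreement with \cite[Theorem 4.1]{AGH}. For $K_8$ it gives $(\ZZ/2)^4\oplus\ZZ/8$, and for $K_{10}$ it gives $(\ZZ/2)^3\oplus\ZZ/4\oplus\ZZ/8$.

We start, as in \cite{Sp,Rig}, from a zigzag of Frobenius and canonical maps. In higher dimension no single term of the zigzag computes its limit. However, the Frobenius maps are isomorphisms in low cohomological degrees and the canonical maps are isomorphisms in high degrees, and the two ranges meet. Each cohomology group is therefore computed by one term, which depends on the degree. This parallels the way the length of the de Rham--Witt forms in \cite{HM2} depends on their degree.

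\section{The sheaves and definitions appearing in Theorem~\ref{thm:main}}

Nothing in this section is new.

\subsection{Background information}

All spectra are $p$-completed and all rings are quasisyntomic. Replacing a ring by its $p$-completion does not change the relative groups we study. Complexes are indexed cohomologically. We write qrsp for quasiregular semiperfectoid, and we define quasisyntomic sheaves by unfolding from qrsp rings \cite[Proposition 4.31]{BMS2}. Put $\cI_n=\cI^{(0)}\cdots\cI^{(n-1)}$ and $T_n=\thh^{tC_{p^n}}$. We use the following facts.

\begin{itemize}
\item[(P1)] On qrsp rings $\thh$, $\tc^-$ and $\tp$ are even, with $\pi_{2r}$ equal to $\cN^r=\cN^{\geq r}/\cN^{\geq r+1}$, $\cN^{\geq r}\{r\}$ and $\cO\{r\}$. These sheaves have no higher cohomology on qrsp rings \cite[\S7]{BMS2}. For every $S$ one has $R\Gamma(S,\cN^c)\in D^{\leq c}$ \cite[Remark 5.5.8]{BL}.
\item[(P2)] On qrsp rings $\cI_n$ is an invertible ideal, $T_n$ and $\thh^{hC_{p^n}}$ are even, and
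\[\pi_{2r}T_n=\cO\{r\}/\cI_n,\qquad \pi_0\thh^{hC_{p^n}}=\cO/\cN^{\geq1}\cI_n\]
\cite[Lemma 3.1, Corollary 3.3]{Rig}.
\item[(P3)] For a spectrum $Z$ with $\TT$-action, $(Z\otimes(\TT/C_l)_+)^{h\TT}\simeq\Sigma Z^{hC_l}$, and likewise for the Tate construction \cite[Proposition 3]{HN}. After $p$-completion $C_l$ may be replaced by its Sylow $p$-subgroup.
\item[(P4)] The line bundles $\cI^{(k)}$ and $\cO\{1\}$ come from the Cartier--Witt stack $\mathrm{WCart}$. There $\varphi^*\cO\{1\}\cong\cI^{-1}\{1\}$ and $\cO\{1\}/\cI\cong\cI/\cI^2$, and $\cI^{(k)}$ is trivial modulo $\cI$ for $k\geq1$ \cite[\S\S2--3]{BL}. Modulo $p$ we therefore have $\cI^{(k)}=\cI^{p^k}$ and $\cI\cong\cO\{1-p\}$.
\end{itemize}

Suppose that on qrsp rings a functor $Z$ is the fiber of a map between even sheaves whose homotopy groups have no higher cohomology. Then $\tau_{\geq2r-1}Z$ is the fiber of the induced map on $\tau_{\geq 2r}$, so it is a sheaf. We write $\Fil^rZ$ for its unfolding. This filtration is complete and exhaustive, and natural transformations preserve it.

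\subsection{F-smoothness and $\cN$-dimension}

Following Bhatt and Mathew \cite[Definition 1.7]{BM}, $S$ is \emph{F-smooth} if two conditions hold for every $c\in\ZZ$. First, its absolute prismatic cohomology $\Delta_S\{c\}$ is Nygaard complete. Second,
\[
F^c:=\fib\big(\varphi_c\colon\cN^c\Delta_S\to\overline{\Delta}_S\{c\}\big)
\]
has $p$-complete Tor-amplitude in degrees $\geq c+2$. Regular noetherian rings are F-smooth \cite[Theorem 4.15]{BM}. As in \cite[\S2.2]{Rig}, $\ndim(S)\leq d$ means that $R\Gamma(S,\cN^{\geq c})\in D^{\leq d}$ for all $c$.

Let $S$ be F-smooth. By (P4), every tensor product of powers of the $\cI^{(k)}$ and $\cO\{1\}$ is a Breuil--Kisin twist modulo $p$. Its cohomology on $S$ is therefore unchanged by Nygaard completion, and we may compute it on the absolute prismatic site. In particular $F^c$ is the fiber of
\[R\Gamma(S,\pi_{2c}\thh)\xrightarrow{\ \varphi\ } R\Gamma(S,\pi_{2c}T_1).\]
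The Tor-amplitude condition gives
\begin{equation}\label{eq:F}
F^c\in D^{\geq c+2},\qquad\text{and}\qquad F^c/p^v\in D^{\geq c+2}\ \text{ if $S$ is $p$-torsion free.}
\end{equation}

\section{The filtration on the topological cyclic homology of truncated polynomials}

\subsection{Representation spheres}

Let $\CC(l)$ be the character of $\TT$ of weight $l\geq1$, and let $\lambda_d=\CC(1)\oplus\dots\oplus\CC(d)$. Dimensions are complex dimensions. For $\lambda=\bigoplus_i\CC(l_i)$ put $\cD_\lambda=\prod_i\cI_{v_p(l_i)}$. Versions of the next lemma appear in \cite[\S4.2]{Rig} and \cite{Su2}.

\begin{lem}\label{lem:spheres}
On qrsp rings
\[
\pi_{2r}(\thh\otimes S^\lambda)^{t\TT}=\cD_\lambda^{-1}\{r\},\qquad
\pi_{2r}(\thh\otimes S^\lambda)^{h\TT}=\cN^{\geq r-\dim\lambda}\cD_\lambda^{-1}\{r\},
\]
and the odd groups vanish. Maps of spheres under $S^0$ induce the inclusions. The line bundles $\cI_n^{-1}\{1\}$, and $\cI^{(k)}$ for $k\geq n$, are trivial over $\cO/\cN^{\geq1}\cI_n$.
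\end{lem}

\begin{proof}
Since $\thh$ is even, $S^\lambda$ has a Thom class. So $\pi_*(\thh\otimes S^\lambda)^{h\TT}$ is free over $\tc^-_*$ on a class of degree $2\dim\lambda$, compatibly with direct sums of representations and with passage to the Tate construction. It therefore suffices to treat the Tate construction for $\lambda=\CC(l)$.

The cofiber of $S^0\to S^{\CC(l)}$ is $\Sigma(\TT/C_l)_+$. By (P2) and (P3), $\cO\{r\}$ injects into the invertible module $\pi_{2r}(\thh\otimes S^{\CC(l)})^{t\TT}$, and the cokernel has annihilator $\cI_{v_p(l)}$. This identifies the module with $\cI_{v_p(l)}^{-1}\{r\}$. A map under $S^0$ restricts to the identity of $\cO\{r\}$, so it is the inclusion.

The same cofiber sequence for $l=p^n$ gives, on $\pi_2$ of homotopy fixed points,
\[\cI_n^{-1}\{1\}/\cN^{\geq1}\{1\}\cong\cO/\cN^{\geq1}\cI_n.\]
This trivializes $\cI_n^{-1}\{1\}$ over the ring on the right. For $k\geq n$ both $\cI_k^{-1}\{1\}$ and $\cI_{k+1}^{-1}\{1\}$ are then trivial over it, and their ratio is $\cI^{(k)}$.
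\end{proof}

\subsection{The weight decomposition}

Let $B_m$ be the weight $m$ part of the cyclic bar construction of the pointed monoid $\{0,1,x,\dots,x^{e-1}\}$, and put $d=\lceil m/e\rceil-1$. By \cite[Theorem B]{HM1}, $B_m$ is $S^{\lambda_d}\wedge(\TT/C_m)_+$ if $e\nmid m$. If $e\mid m$, it is the cofiber of
\[S^{\lambda_d}\wedge(\TT/C_{m/e})_+\to S^{\lambda_d}\wedge(\TT/C_m)_+.\]
Since $(\TT/C_l)_+$ is stably the fiber of $S^0\to S^{\CC(l)}$, in both cases
\begin{equation}\label{eq:Bm}
B_m\simeq\fib\big(S^{\alpha_m}\to S^{\beta_m}\big),\qquad\alpha_m=\lambda_{\lfloor m/e\rfloor},\quad\beta_m=\lambda_d\oplus\CC(m).
\end{equation}
The map is the inclusion if $e\nmid m$. If $e\mid m$, it is the $e$th power map on the last coordinate.

Put $X_m=(\thh\otimes B_m)^{h\TT}$ and $Y_m=(\thh\otimes B_m)^{t\TT}$. By \cite{DGM,NS} and the weight decomposition (see \cite{Sp} or \cite[\S5]{Rig}),
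\begin{equation}\label{eq:TC}
K(S[x]/x^e,(x);\ZZ_p)\simeq\fib\Big(\prod_{m\geq1}X_m(S)\xrightarrow{\can-\varphi}\prod_{m\geq1}Y_m(S)\Big),
\end{equation}
where $\can\colon X_m\to Y_m$ and $\varphi\colon X_m\to Y_{pm}$. We have $B_m\cong B_{pm}^{C_p}$, and $B_{pm}/B_{pm}^{C_p}$ is a finite $C_p$-complex with free cells. Hence
\begin{equation}\label{eq:frob}
Y_{pm}\simeq(\thh^{tC_p}\otimes B_m)^{h\TT},
\end{equation}
and $\varphi$ is induced by the Frobenius of $\thh$ alone \cite[Lemma 2]{HN}.

\begin{prop}\label{prop:gr}
The motivic filtration on the left of \eqref{eq:TC} is induced by the filtrations $\Fil^*X_m$ and $\Fil^*Y_m$. Their graded pieces are
\[
\gr^rX_m(S)=R\Gamma(S,\cX_m(r))[2r-1],\qquad\gr^rY_m(S)=R\Gamma(S,\cY_m(r))[2r-1],
\]
where $\cY_m(r)=0$ if $p\nmid m$ and $\cY_{pm}(r)=\cQ_m(r)$.
\end{prop}

\begin{proof}
By descent we may assume that $S$ is qrsp. Choose a perfectoid ring $R\to S$ and put $C=S[x]/x^e$. Then $R\Gamma(C,\cN^c)$ has a finite filtration whose graded pieces are completions of $\wedge^kL_{C/R}[-k]$ \cite[\S7]{BMS2}. Now $\wedge^aL_{S/R}[-a]$ is $p$-completely flat, and $\wedge^bL_{C/S}[-b]$ is a complex of free modules in degrees $0$ and $1$. So $R\Gamma(C,\cN^c)\in D^{[0,1]}$. Thus $\gr^r\tc^-(C)$ and $\gr^r\tp(C)$ have homotopy only in degrees $2r-1$ and $2r$, and the motivic filtration on both is $\tau_{\geq2r-1}$. This proves the first claim.

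By \eqref{eq:Bm} and Lemma~\ref{lem:spheres}, $X_m$ is odd and
\[
\pi_{2r-1}X_m=\cN^{\geq a_0}\cD_{\beta_m}^{-1}\{r\}\big/\cN^{\geq b_0}\cD_{\alpha_m}^{-1}\{r\}.
\]
For $k\geq1$ the exponent of $\cI^{(k-1)}$ in $\cD_{\alpha_m}$ is $\lfloor m/p^ke\rfloor$. In $\cD_{\beta_m}$ it is $\lceil m/p^ke\rceil$ for $k\leq n$, and $\lfloor m/p^ke\rfloor$ for $k>n$. So $\pi_{2r-1}X_m$ is $\cX_m(r)$ tensored with powers of $\cI_n^{-1}\{1\}$ and of the $\cI^{(k)}$ with $k\geq n$. These twists are trivial by Lemma~\ref{lem:spheres}, since $\cN^{\geq1}\cI_n$ annihilates $\cX_m(r)$. For $Y_m$ the computation is the same without the Nygaard factors.
\end{proof}

\subsection{Two estimates}

\begin{lem}\label{lem:est}
Let $B$ be the fiber of a $\TT$-map $f\colon S^\alpha\to S^\beta$ of one of two types:
\begin{itemize}
\item[(I)] $\beta=\alpha\oplus\CC(l)$ and $f$ is the inclusion;
\item[(II)] $\dim\alpha=\dim\beta$ and $f$ has degree $e$.
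\end{itemize}
Put $a=r-\dim\beta$. Apply $\gr^r(-)(S)[1-2r]$ to the maps
\[
(\thh\otimes B)^{t\TT}\xleftarrow{\ \can\ }(\thh\otimes B)^{h\TT}\xrightarrow{\ \varphi\ }(\thh^{tC_p}\otimes B)^{h\TT}.
\]
\begin{enumerate}
\item The fiber of $\can$ lies in $D^{\leq a}$. It vanishes if $a<0$.
\item If $S$ is F-smooth, the fiber of $\varphi$ lies in $D^{\geq a+1}$. It lies in $D^{\geq a+2}$ in type (I), and also in type (II) if $S$ is $p$-torsion free or $p\nmid e$.
\item If $S$ is F-smooth and $p$-torsion free, then in type (I) the fiber of $\varphi$ lies in $D^{\geq a+2}$ also after reduction modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of the three complexes is the cone of the map that $f$ induces on $R\Gamma(S,\pi_{2r}(-))$ for the two spheres. For an even $\TT$-spectrum $Z$, the group $\pi_{2r}(Z\otimes S^\lambda)^{h\TT}$ has a complete filtration with graded pieces $\pi_{2c}Z$ for $c\geq r-\dim\lambda$. This filtration is natural in $Z$. For the Tate construction all $c\in\ZZ$ occur.

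(1) For the sphere $S^\lambda$ the map $\can$ is injective. Its cokernel is finitely filtered by the sheaves $\cN^c$ with $0\leq c<r-\dim\lambda$, so it has cohomology in $D^{\leq r-\dim\lambda-1}$ by (P1). For $B$ the cofiber of $\can$ is thus the cone of a map from $D^{\leq a}$ to $D^{\leq a-1}$, and lies in $D^{\leq a-1}$. If $a<0$, both cokernels vanish.

(2) For the sphere $S^\lambda$ the fiber $G_\lambda$ of $\varphi$ has a complete filtration with graded pieces $F^c$ for $c\geq r-\dim\lambda$. So $G_\lambda\in D^{\geq r-\dim\lambda+2}$ by \eqref{eq:F}. The fiber for $B$ is the cone of $G_\alpha\to G_\beta$. In type (I) we have $G_\alpha\in D^{\geq a+3}$, so the cone lies in $D^{\geq a+2}$. In type (II) the map is multiplication by $e$ on graded pieces. The cone then has a complete filtration with graded pieces $F^c/e$ for $c\geq a$. These lie in $D^{\geq a+1}$. They vanish if $p\nmid e$, and by \eqref{eq:F} they lie in $D^{\geq a+2}$ if $S$ is $p$-torsion free.

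(3) Repeat the argument for type (I) with $F^c/p$ in place of $F^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r$ and $j$. For $u$ prime to $p$ write
\[
\mathsf X_k=R\Gamma(S,\cX_{up^k}(r)),\qquad\mathsf Y_k=R\Gamma(S,\cY_{up^k}(r)),\qquad c_k=r-\lceil up^k/e\rceil.
\]
Note that $\mathsf Y_0=0$. By Proposition~\ref{prop:gr}, $\ZZ_p(r)(S[x]/x^e,(x))[1]$ is the product over $u$ of the complexes
\[
\mathsf Z=\fib\Big(\prod_{k\geq0}\mathsf X_k\xrightarrow{\can-\varphi}\prod_{k\geq0}\mathsf Y_k\Big).
\]
By \eqref{eq:Bm} and \eqref{eq:frob}, Lemma~\ref{lem:est} applies to $\can_k\colon\mathsf X_k\to\mathsf Y_k$ and $\varphi_k\colon\mathsf X_k\to\mathsf Y_{k+1}$ with $a=c_k$. The sequence $c_k$ is nonincreasing, and $c_k\geq j$ if and only if $up^k\leq(r-j)e$.

Suppose that $c_0<j$. The complex $\mathsf Z$ has a complete filtration with graded pieces $\fib(\can_k)$. Almost all of these vanish and all lie in $D^{\leq j-1}$. So $H^j(\mathsf Z)=0$.

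Otherwise let $k$ be the largest index with $c_k\geq j$. The fiber of the projection $\mathsf Z\to\mathsf X_k$ is $\mathsf Z^-\oplus\mathsf Z^+$, where
\[
\mathsf Z^-=\fib\Big(\prod_{l<k}\mathsf X_l\to\prod_{1\leq l\leq k}\mathsf Y_l\Big),\qquad
\mathsf Z^+=\fib\Big(\prod_{l>k}\mathsf X_l\to\prod_{l>k}\mathsf Y_l\Big).
\]
As in the previous paragraph, $\mathsf Z^+\in D^{\leq j-1}$. The complex $\mathsf Z^-$ has a finite filtration with graded pieces $\fib(\varphi_l)$ for $l<k$. If $e\nmid up^l$, this piece lies in $D^{\geq c_l+2}\subset D^{\geq j+2}$. If $e\mid up^l$, then $c_l\geq c_k+1$, and the piece lies in $D^{\geq c_l+1}\subset D^{\geq j+2}$. So $\mathsf Z^-\oplus\mathsf Z^+$ has no cohomology in degrees $j$ and $j+1$, and $H^j(\mathsf Z)\cong H^j(\mathsf X_k)$.

As $u$ varies, $m=up^k$ runs once through the integers with $(r-j)e/p<m\leq(r-j)e$. This proves the first statement. Since $j\leq c_k$, Lemma~\ref{lem:est}(2) also shows that
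\begin{equation}\label{eq:inj}
\varphi\colon H^j(S,\cX_m(r))\longrightarrow H^j(S,\cQ_m(r))
\end{equation}
is injective, and bijective if $S$ is $p$-torsion free or $p\nmid e$. This proves the second statement.
\end{proof}

\section{Proof of Theorem~\ref{thm:K}}

Throughout this section $S$ is F-smooth. By Theorem~\ref{thm:main} the $r$th graded piece of relative $K$-theory has homotopy in degrees $[r,2r-1]$. So the spectral sequence converges, with a finite filtration in each degree.

For a filtered spectrum $Z$, call a class in $\pi_*\gr^rZ$ \emph{liftable} if it comes from $\pi_*\Fil^rZ$. If all classes are liftable, the spectral sequence of $Z$ degenerates. Call $Z$ \emph{split} if all the maps $\pi_*\Fil^rZ\to\pi_*\gr^rZ$ have additive sections.

\begin{lem}\label{lem:reduce}
If the spectral sequences of all $Y_m(S)$ degenerate, so does that of $K(S[x]/x^e,(x);\ZZ_p)$. If all $Y_m(S)$ are split, and $S$ is $p$-torsion free or $p\nmid e$, then $K_N(S[x]/x^e,(x);\ZZ_p)\cong\bigoplus_{2r-1-j=N}E^{j,r}$.
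\end{lem}

\begin{proof}
Projecting to $X_m$ and applying $\varphi$ gives filtered maps from relative $K$-theory to each $Y_{pm}(S)$. By Theorem~\ref{thm:main} and \eqref{eq:inj} they are jointly injective on second pages. The first claim follows by induction on the page.

For the second claim, note that $\pi_N\gr^rY_{pm}=0$ for $2r-1<N$. The sections therefore identify $\pi_NY_{pm}/\pi_N\Fil^{r+1}$ with the finite sum $\bigoplus_{r'\leq r}\pi_N\gr^{r'}Y_{pm}$. Projection gives maps $\pi_NY_{pm}\to\pi_N\gr^rY_{pm}$ extending the canonical maps on $\pi_N\Fil^r$. Use these for the pairs $(m,r)$ that occur in Theorem~\ref{thm:main}. We obtain a filtered homomorphism $K_N\to\bigoplus E^{j,r}$ that is bijective on graded pieces.
\end{proof}

We will also use the spectrum
\[
\tr^n=\fib\Big(\prod_{0\leq k<n}\thh^{hC_{p^k}}\xrightarrow{\can-\varphi}\prod_{1\leq k<n}T_k\Big)
\]
and the ring map $\hat\Gamma\colon\tr^n\to T_n$ given by $\varphi$ on the last factor. This map commutes with $F$ and $V$, and $\pi_0\tr^n(S)=W_n(S)$ \cite{HM0,NS}. The filtration on $\tr^n$ is studied in \cite{And}.

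\begin{lem}\label{lem:TR}
The complex $\gr^i\tr^n(S)[-2i]$ lies in $D^{\leq i}$. The fiber of its map to $R\Gamma(S,\cO\{i\}/\cI_n)$ lies in $D^{\geq i+2}$, and the same holds modulo $p$ if $S$ is $p$-torsion free. Consequently there are additive lifts
\[
\iota\colon H^j(S,\cO\{j\}/\cI_n)\cong\pi_j\Fil^j\tr^n(S)\longrightarrow\pi_j\Fil^jT_n(S)
\]
that commute with $V$.
\end{lem}

\begin{proof}
The spectrum $\tr^n$ is finitely filtered by the fibers of $\can\colon\thh^{hC_{p^k}}\to T_k$ for $0\leq k<n$. The fiber of $\hat\Gamma$ is finitely filtered by the fibers of $\varphi\colon\thh^{hC_{p^k}}\to T_{k+1}$. Apply (P3) and Lemma~\ref{lem:est} with $B=(\TT/C_{p^k})_+$ and $r=i+1$ to get the bounds. They show that $\Fil^{j+1}\tr^n(S)$ is $(j+1)$-connective. Hence $\pi_j\Fil^j\tr^n(S)=\pi_j\gr^j\tr^n(S)=H^j(S,\cO\{j\}/\cI_n)$.
\end{proof}

\subsection{Smooth algebras over a discrete valuation ring}

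Let $A$ be a valuation ring as in case (1), and let $S$ be $p$-completely smooth over $A$. Fix $m$ with $n=v_p(m)\geq1$, and write $\cY$ for any of the sheaves $\cY_m(r)$. The space $B_m$ is induced from $C_m$, so $Y_m$ is a filtered module over $T_n$. The liftable classes therefore form a module over $W_n(S)$. They are also stable under multiplication by the classes $d\log u\in H^1(S,\cO\{1\})$ of units, because these come from $K_1(S)$.

We reduce to a torus by \'etale base change, as Hesselholt does for $\tr$ in \cite{Hes}. We then reduce to a curve one multidegree at a time.

\begin{lem}\label{lem:etale}
The $W_n(S)$-modules $H^j(S,\cY)$ are finitely generated, and they vanish for $j>1+\dim(S/A)$. If $S\to S'$ is $p$-completely \'etale, then $W_n(S)\to W_n(S')$ is flat and
\[H^j(S',\cY)=H^j(S,\cY)\otimes_{W_n(S)}W_n(S').\]
\end{lem}

\begin{proof}
The ring $W_n(S)$ is noetherian and $p$-complete, and $F^{n-1}\colon W_n(S)\to S$ is finite \cite[\S2]{DM}. The map $W_n(S)\to W_n(S')$ is $p$-completely \'etale, hence flat, and its base change along $F^{n-1}$ is $S\to S'$ \cite[Theorem 10.4]{BMS1}.

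By $p$-completeness it suffices to prove the corresponding claims for the complex $R\Gamma(S,\cY)/p$. By (P4) this complex is finitely filtered by complexes $\overline\Delta_S\{w\}/p$, on which $W_n(S)$ acts through $F^{n-1}$. By the Hodge--Tate comparison \cite[Theorem 4.11]{BS}, these are in turn finitely filtered by the complexes
\[\Omega^k_{S/A}\otimes_A\overline\Delta_A\{w-k\}/p\,[-k].\]
For $w\geq1$ we have $\overline\Delta_A\{w\}\simeq\cN^w\Delta_A\simeq\thh_{2w-1}(A)[-1]$, and $\thh_{2w-1}(A)$ has finite length (\cite[\S2.2]{Rig}, \cite[Theorem 4.4]{KN}). By (P4), $\overline\Delta_A\{w\}/p$ depends only on $w$ modulo $p$. So for every $w$ it has finite length cohomology in degrees $0$ and $1$ only. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(1)]
First let $P_1$ be the completion of $A[t^{\pm1}]$. By Lemma~\ref{lem:etale}, $\gr^rY_m(P_1)$ has homotopy in degrees $[2r-3,2r-1]$. So $\Fil^{r+1}Y_m(P_1)$ is $(2r-1)$-connective, the boundary map out of $\pi_*\gr^r$ vanishes, and all classes are liftable.

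Next let $P$ be the completion of $A[x_1^{\pm1},\dots,x_d^{\pm1}]$ with $d\geq1$. Let $C^\bullet$ be the \v{C}ech nerve of a Breuil--Kisin prism for $A$. Write $\Delta_{P/C}$ for the relative prismatic cohomology of the base change of $P$ to $C/I$. Then $R\Gamma(P,\cY)$ is the totalization of $\cY(C^\bullet)\otimes\Delta_{P/C^\bullet}$.

The \v{C}ech--Alexander complex attached to the lift $C[t^{\pm1}]$ with $\varphi(t)=t^p$ is graded by the exponent of $t$. Thus $\Delta_{P_1/C}$ is a completed sum of pieces $\Delta_{P_1/C,a}$, $a\in\ZZ$, naturally in $C$. The Hodge--Tate cohomology of the $a$th piece has basis $t^a$, $t^ad\log t$.

For each $\alpha\in\ZZ^d$ choose a basis $\alpha_1,\dots,\alpha_d$ of $\ZZ^d$ with $\alpha=a(\alpha)\alpha_1$ for an integer $a(\alpha)$. Pull back along $t\mapsto x^{\alpha_1}$ and multiply by $\prod_{i\in J}d\log x^{\alpha_i}$. This defines a map
\[
\widehat{\bigoplus_{\alpha\in\ZZ^d}}\ \bigoplus_{J\subset\{2,\dots,d\}}\Delta_{P_1/C,a(\alpha)}\{-|J|\}[-|J|]\longrightarrow\Delta_{P/C},
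\]
natural in $C$. On Hodge--Tate cohomology the $\alpha$th term maps isomorphically onto the forms of multidegree $\alpha$, so the map is an equivalence. Now tensor with $\cY$ and totalize. Totalization commutes with the completed sum, because the terms are uniformly bounded below modulo $p$. We conclude that $R\Gamma(P,\cY)$ is the $p$-completion of a sum $\bigoplus_\alpha M_\alpha$ of $p$-complete complexes, all of whose cohomology classes are liftable.

Each $H^{j+1}(M_\alpha)$ is derived $p$-complete, so $\bigoplus_\alpha H^{j+1}(M_\alpha)$ has zero Tate module. Hence $H^j(P,\cY)$ is the derived completion of $\bigoplus_\alpha H^j(M_\alpha)$, and liftable classes span it modulo $p$. They form a submodule of a finitely generated $W_n(P)$-module. By Nakayama's lemma all classes are liftable.

By Lemma~\ref{lem:etale} the same holds for any ring that is $p$-completely \'etale over $P$. If $S$ is \'etale over $A$, it holds for degree reasons. A general $S$ has a finite Zariski cover $S\to S'$ by rings of these kinds. Then $W_n(S)\to W_n(S')$ is faithfully flat, so $H^*(S,\cY)\to H^*(S',\cY)$ is injective. The spectral sequence of $Y_m(S)$ therefore degenerates, and Lemma~\ref{lem:reduce} applies.
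\end{proof}

\subsection{Algebras over a perfectoid ring}

\begin{proof}[Proof of Theorem~\ref{thm:K}(2)]
Let $R\to S$ be a map from a perfectoid ring. Multiplication by a generator of $\tp_2(R)$ makes the filtered spectra $T_n(S)$ periodic, compatibly with $V$. Using it to shift the maps $\iota$ of Lemma~\ref{lem:TR}, we obtain sections $\iota\colon\pi_*\gr^iT_n(S)\to\pi_*\Fil^iT_n(S)$ for all $i$, commuting with $V$.

A Thom class over $R$ trivializes $S^{\lambda_d}$ naturally in $S$. Put $n=v_p(m)$ and $v=v_p(e)$. Up to a shift, $Y_m(S)$ is then $T_n(S)$ if $e\nmid m$, and this is split. If $e\mid m$, it is the cofiber $U$ of $V^v\colon T_{n-v}(S)\to T_n(S)$, which vanishes if $p\nmid e$.

Take $y\in\pi_*\gr^iU$. Its boundary $\partial y$ is killed by $V^v$, and hence so is $\iota(\partial y)$. Thus $\iota(\partial y)$ is the boundary of a class in $\pi_*\Fil^iU$. The image of that class in $\pi_*\gr^iU$ differs from $y$ by a class from $\pi_*\gr^iT_n$, which is liftable. So $y$ is liftable.

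Now suppose that $S$ is $p$-torsion free. By Lemma~\ref{lem:TR}, $H^j(S,\cO\{j\}/\cI_k)$ and its analogue with coefficients modulo $p$ are the top cohomology groups of $\gr^j\tr^k[-2j]$ and of its reduction. So reduction modulo $p$ is surjective on $H^j$, for every $j\in\ZZ$. The twists are trivial over $R$, so all the groups $H^*(S,\cO/\cI_k)$ are $p$-torsion free. Since $FV=p$, the map $V^v$ is injective on $\pi_*\gr^i$. Then $\iota$ descends to its cokernel, and $U$ is split. Lemma~\ref{lem:reduce} gives both claims.
\end{proof}

\subsection{Rings of small dimension}

\begin{proof}[Proof of Theorem~\ref{thm:K}(3)]
The sheaf $\cX_m(r)$ is a quotient of two sheaves with complete filtrations by the $\cN^c$. So $E^{j,r}=0$ for $j>\ndim(S)$.

The Adams operations give an action of $\mu_{p-1}\subset\ZZ_p^\times$ on filtered $\tc$, which is by the $r$th power character on $\gr^r$ \cite[Proposition 9.14]{BMS2}. A differential that raises $r$ by $l\geq1$ raises $j$ by $2l+1$, and it vanishes unless $p-1\mid l$. So there are no differentials if $\ndim(S)\leq2p-2$.

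Two graded pieces of $K_N$ in the same eigenspace have values of $j$ that differ by a multiple of $2p-2$. If $\ndim(S)\leq2p-3$, each eigenspace thus has at most one nonzero graded piece, and the filtration splits.
\end{proof}

\section{Computations over the integers}

\subsection{A two-term complex}

The ring $\Lambda$ is a $\delta$-ring with Frobenius $\psi^p$. The element $[p]$ is distinguished, since its value at $z=2$ is $p$, and $\Lambda/[p]$ is $p$-torsion free. So $(\Lambda,[p])$ is a transversal prism, and $\cI^{(k)}(\Lambda)=\Phi_k\Lambda$. We have $\psi([p])=[p]\,\psi^p([\gamma])/[\gamma]$, and $[\gamma]$ is a unit. So $\psi$ is an automorphism of this prism.

The ring $\Lambda/g$ is $p$-torsion free, and $\psi^p(g)=g[p]^2$. Evaluation at $z=2$, and also at $z=-2$ if $p=2$, embeds $\Lambda/g$ in a product of copies of $\ZZ_p$. This shows that $[p]$ is a nonzerodivisor in $\Lambda/g$ and that $\psi$ acts trivially on it. Thus $\Lambda/g$ is a bounded prism with trivial action of $\psi$.

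For a perfect complex $\cE$ on $\mathrm{WCart}$ we therefore get a natural map
\begin{equation}\label{eq:compare}
R\Gamma(\ZZ_p,\cE)\longrightarrow C(\cE):=\cE(\Lambda)^{h\psi}\times_{\cE(\Lambda/g)^{h\psi}}\cE(\Lambda/g)=\fib\big(\cE(\Lambda)\xrightarrow{\psi-1}g\,\cE(\Lambda)\big).
\end{equation}
For odd $p$ the next proposition is a variant of a theorem of Bhatt and Lurie \cite[Theorem 3.8.3]{BL}; see also \cite{Liu}. Working with $q+q^{-1}$ lets us include $p=2$.

\begin{prop}\label{prop:two}
The map \eqref{eq:compare} is an equivalence for $\cE=\prod_{k=0}^n(\cI^{(k)})^{c_k}$ whenever $c_0\geq1$.
\end{prop}

\begin{proof}
Both sides are complete for the $\cI$-adic filtration of $\cE$. By (P4) it suffices to treat $\cE=\cI^w/\cI^{w+1}$ with $w\geq1$. For this sheaf $R\Gamma(\ZZ_p,\cE)\simeq\ZZ_p/w[-1]$ \cite[\S3.5]{BL}. We first show that $C(\cE)$ has the same cohomology.

If $p=2$, then $[2]=z$ and $\psi(z)=z^3-3z$. So $\cE(\Lambda)=\ZZ_2$, on which $\psi$ acts by $(-3)^w$ and $g$ acts by $-4$. The claim follows from $v_2((-3)^w-1)=2+v_2(w)$.

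If $p$ is odd, let $\zeta$ be a primitive $p$th root of unity, $\eta=\zeta-\zeta^{-1}$, and $\sigma(\zeta)=\zeta^\gamma$. Modulo $[p]$ we have $\psi([p])/[p]=\gamma\eta/\sigma(\eta)$ and $g=\eta^2$. So $\cE(\Lambda)\cong\eta^{-w}\ZZ_p[\zeta+\zeta^{-1}]$, with $\psi$ acting as $\gamma^w\sigma$.

Choose $\varpi\in\ZZ_p[\zeta]$ with $\varpi^{p-1}=-p$. Then $\sigma\varpi=\omega\varpi$, where $\omega$ is the Teichm\"uller lift of $\gamma$. The elements $\varpi^{2a-w}$ with $0\leq a<(p-1)/2$ form a basis of $\cE(\Lambda)$. Replacing $\varpi^{-w}$ by $p\varpi^{-w}$ gives a basis of $g\,\cE(\Lambda)$. The eigenvalue of $\psi-1$ on $\varpi^{2a-w}$ is $(\gamma/\omega)^w\omega^{2a}-1$. This is a unit for $a\neq0$, and a unit times $pw$ for $a=0$. Again $C(\cE)\simeq\ZZ_p/w[-1]$.

On both sides of \eqref{eq:compare}, then, $H^1$ equals $H^0$ of the reduction modulo $p^N$ for large $N$. The map $H^0(\ZZ_p,\cE/p^N)\to\cE(\Lambda)/p^N$ is injective, because a nonzero transversal prism is a flat cover of $\mathrm{WCart}$ \cite[\S3.2]{BL}. So \eqref{eq:compare} is injective on $H^1$, and hence bijective by counting.
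\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The relative $K$-groups are finitely generated \cite[Theorem A]{AGH}, so the left side is the $p$-adic $K$-group. We have $\ndim(\ZZ_p)\leq1$. By Theorems~\ref{thm:main} and~\ref{thm:K} this group is
\[E^{1,i+1}=\bigoplus_{ie/p<m\leq ie}H^1(\ZZ_p,\cQ_m(i+1)).\]
For these $m$ we have $b_0\geq a_0\geq1$, so Proposition~\ref{prop:two} applies to the numerator and the denominator of $\cQ_m(i+1)$. Hence $H^1(\ZZ_p,\cQ_m(i+1))$ is the cokernel of $\psi-1\colon\mathfrak a_m/\mathfrak b_m\to g\mathfrak a_m/g\mathfrak b_m$.
\end{proof}

\subsection{The dual numbers}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Take $p=e=2$ and $m=2^vu$. Then $\Phi_k=q^{2^k}+q^{-2^k}$ and $\psi(\Phi_k)=\Phi_k^3-3\Phi_k$. The exponents are $a_k=b_k=i+1-m/2^{k+1}$ for $k<v$, together with $a_v=w$ and $b_v=w+1$. If $v=0$, the proof of Proposition~\ref{prop:two} shows that the $m$th summand is $\ZZ_2/w$. Assume from now on that $v\geq1$.

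The ring $O=\Lambda/\Phi_v$ is $\ZZ_2[\zeta+\zeta^{-1}]$, where $\zeta$ has order $2^{v+2}$. It is totally ramified of degree $2^v$, and its Galois group is generated by $\sigma\colon\zeta\mapsto\zeta^3$. Normalize its valuation $\nu$ by $\nu(z)=1$. Then $\nu(2)=2^v$, $\nu(g)=2$, and $\nu(\Phi_k)=2^k$ for $k<v$. Dividing by $\Phi_v^w$ identifies $\mathfrak a_m/\mathfrak b_m$ with
\[
L=z^DO,\qquad D=\sum_{k<v}2^ka_k=(2^v-1)(i+1)-vm/2,
\]
and identifies $\psi-1$ with $T=(-3)^w\sigma-1$. The $m$th summand is
\[G=gL/TL\cong T^{-1}(gL)/L.\]
Define $\epsilon\in[0,2^v)$ by $2^v\mid D+\epsilon$. Then $\epsilon\equiv i+1+v2^{v-1}\pmod{2^v}$, so the second case of the theorem is the case $\epsilon\leq1$.

\emph{The order.} We have $\det T=\pm((-3)^{2^vw}-1)$ and $[L:gL]=4$. So $|G|=2^{v+v_2(w)}$.

\emph{An element of large order.} Let $y$ be the power of $2$ with $\nu(y)=D+\epsilon$. It lies in $L\setminus2L$, and $Ty$ is a unit times $4wy$. Always $2y\in gL$, and $y\in gL$ if $\epsilon\geq2$. So $G$ has an element of order $2^{1+v_2(w)}$, and one of order $2^{2+v_2(w)}$ if $\epsilon\geq2$.

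\emph{The number of generators.} This number is the dimension of the kernel of $T\colon L/2L\to gL/2gL$, and $T$ agrees with $\sigma-1$ there. Put $D'=D+2^v$. Following Sen \cite{Sen}, use the basis
\[x_a=\prod_{l=0}^{a-1}\sigma^l(z),\qquad D\leq a<D',\]
of $L$. It satisfies $\nu(x_a)=a$ and $\sigma(x_a)/x_a=\sigma^a(z)/z$. The element $x_a$ lies in the kernel when $\nu((\sigma-1)x_a)\geq D'+2$. This holds for the one index $a$ divisible by $2^v$, since $x_a$ is then invariant.

Suppose that $s=v_2(a)$ satisfies $1\leq s<v$. With $l=(3^a+1)/2$ we have
\[
\sigma^a(z)-z=(\zeta^l-\zeta^{-l})(\zeta^{l-1}-\zeta^{1-l}).
\]
Here $l$ is odd and $v_2(l-1)=s+1$, so the two factors have valuations $1$ and $2^{s+1}$. Hence $\nu((\sigma-1)x_a)=a+2^{s+1}$.

Exactly one integer $a$ in $[D'+2-2^{s+1},D'+1]$ has $v_2(a)=s$, and it satisfies $a\geq D$. It gives a basis element in the kernel unless it is $D'$ or $D'+1$. That exception occurs for at most one $s$. It does not occur if $\epsilon\leq1$, because then one of $D'$ and $D'+1$ is odd and the other is divisible by $2^v$. So $G$ needs at least $v-1$ generators, and at least $v$ if $\epsilon\leq1$.

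Finally, an abelian group of order $2^N$ that has an element of order $2^t$, $t\geq1$, and needs at least $N-t+1$ generators is $\ZZ/2^t\oplus(\ZZ/2)^{N-t}$. This gives both remaining cases.
\end{proof}

\begin{rem}\label{rem:twist}
In the arXiv version of \cite[Theorem 1.2]{Rig}, the line bundle $\cD_{\lambda_t}$ is replaced by $\cI^{\lfloor t/p\rfloor}$, using an identification of $\cI_k$ with $\cI$. This makes no difference over a perfectoid ring or when $t<p^2$. We keep the full product because $\cI^{(1)}$ is not trivial in general. For $p=2$, the operator $\psi$ acts on $\Phi_1\Lambda/\Phi_1^2\Lambda$ as $-3\sigma$ and has no nonzero invariants, whereas it fixes $1\in\Lambda/\Phi_1$.
\end{rem}

\end{document}
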